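\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Hyp}[Thm]{Hypothesis}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[]{A Short Proof of the Fine-Grained Hardness of\\
the Tutte Polynomial of a Linear Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two lower bounds of Bj\"orklund and
Kaski~[SODA~2021] for the Tutte polynomial of a $k$-dimensional linear matroid
with polynomially many points. They state that running time $k^{o(k)}$ is
incompatible with the counting exponential time hypothesis (\#ETH), already
for vectors of weight at most two over a field of polynomial size, and for
vectors of weight at most three over any fixed finite field. We obtain both
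from one construction:
\begin{enumerate}
\item
the cliques of a multipartite graph are encoded by difference constraints over
an arbitrary, large enough Abelian group;
\item
over the multiplicative group of a field, these constraints are linear
inequations of weight two; and
\item
over the additive group of a vector space, they become linear inequations of
weight three when each constant is replaced by a variable.
\end{enumerate}
The argument needs no Sidon sets, extension codes, or discrete logarithms, and
each reduction evaluates one Tutte polynomial at one point. The reductions are
unconditional, so they keep their content after the recently announced
refutations of \#ETH. In particular, the first lower bound also holds under the
$k\times k$ Clique Hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Linear matroids and the Tutte polynomial}

Let $M$ be a matrix over a field, with $k$ linearly independent rows and with
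columns indexed by a set $E$. For $S\subseteq E$, let $\rho(S)$ be the rank of
the columns in $S$. This rank function defines a {\em linear matroid} of
{\em dimension} $k$, whose {\em points} are the columns. Its
{\em Tutte polynomial} is
\begin{equation}
\label{eq:tutte}
T_M(x,y)=\sum_{S\subseteq E}(x-1)^{k-\rho(S)}(y-1)^{|S|-\rho(S)}\,.
\end{equation}
The {\em weight} of a column is its number of nonzero entries.

Binary matrices with columns of weight at most two represent graphs. For these,
Bj\"orklund, Husfeldt, Kaski, and Koivisto~\cite{BHKK} compute $T_M$ in time
$2^k$ times a polynomial in the input size. Bj\"orklund and Kaski~\cite{BK}
studied what happens when either the field or the weight is allowed to be
larger.

\subsection{Our results---one construction for both lower bounds}

We reprove the two main theorems of~\cite{BK}, with explicit polynomials in
place of the bounds $k^{O(1)}$ in the original statements. The hypothesis \#ETH
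is recalled in Sect.~\ref{sect:eth}. The first theorem keeps the weight at two
and lets the field grow.

\begin{Thm}[Hardness at weight two; {\cite[Theorem~1]{BK}}]
\label{thm:two}
If \#ETH holds, then the Tutte polynomial of a linear matroid of dimension $k$
cannot be computed deterministically in time $k^{o(k)}$. This is so already for
matrices with at most $k^3$ columns, each of weight at most two, over a field
of prime order at most $k$.
\end{Thm}

The second theorem fixes the field and raises the weight to three.

\begin{Thm}[Hardness at weight three; {\cite[Theorem~2]{BK}}]
\label{thm:three}
Fix a finite field $\F$. If \#ETH holds, then the Tutte polynomial of a linear
matroid of dimension $k$ over $\F$ cannot be computed deterministically in time
$k^{o(k)}$. This is so already for matrices with at most $k^3$ columns, each of
weight at most three.
\end{Thm}

The status of the hypothesis has changed since~\cite{BK} appeared. Two
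preprints of October 2026~\cite{Claude,OpenAI} give subexponential algorithms
that refute \#ETH; see also Mazor and Pass~\cite{MP} and
Gaspers~\cite{Gaspers}. Quoting such an algorithm makes both theorems vacuously
true, but moves all the work into the algorithm and says nothing about
matroids. For example, the short refutation in~\cite[Sects.~2--3]{Gaspers}
combines sparsification with a low-rank decomposition, a second-moment grouping
argument, and a recursive amplification.

We use none of these algorithms. Both of our proofs are unconditional
polynomial-time reductions from counting cliques, and \#ETH enters only to make
clique counting hard. Other assumptions can take its place. Szeider's
{\em $k\times k$ Clique Hypothesis}, as stated in~\cite[Sect.~3]{MIT}, asserts
that time $n^{o(n)}$ does not suffice to decide whether a graph on
$\{1,\ldots,n\}^2$ has a clique with one vertex in each row.

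\begin{Cor}[Hardness at weight two without \#ETH]
\label{cor:clique}
Under the $k\times k$ Clique Hypothesis, the conclusion of
Theorem~\ref{thm:two} holds with at most $k^5$ columns and a field of prime
order at most $k^3$.
\end{Cor}

\subsection{Key techniques---difference constraints and automorphisms}
\label{sect:techniques}

We identify a column $e=(e_1,\ldots,e_k)$ with the homogeneous
{\em inequation} $e_1w_1+\ldots+e_kw_k\neq 0$. A matrix is thus a system of
inequations, with one variable for each row. The Tutte polynomial counts the
solutions by a classical theorem, whose standard proof we include.

\begin{Thm}[The Critical Theorem; Crapo and Rota~\cite{CR}]
\label{thm:critical}
Let $M$ be a matrix over $\F_q$ with $k$ linearly independent rows, and let $W$
be a vector space over $\F_q$ with $Q$ elements. Then the inequations of $M$
have exactly $(-1)^kT_M(1-Q,0)$ common solutions in $W^k$.
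\end{Thm}
\begin{proof}
Exactly $Q^{k-\rho(S)}$ points of $W^k$ violate all the inequations in a set
$S\subseteq E$. By inclusion--exclusion, there are
$\sum_{S\subseteq E}(-1)^{|S|}Q^{k-\rho(S)}$ solutions. Now compare
with~\eqref{eq:tutte}.
\end{proof}

We first express clique counting by constraints $u-v\neq c$, where $u,v$ are
variables and $c$ is a constant in an Abelian group $A$. Only the order of $A$
matters for this. For $A=\F_q^\times$, such a constraint reads $u-cv\neq 0$,
which is a column of weight two. For $A=\F_p^t$, we replace each constant $c$
by a variable $z_c$ and get the column $u-v-z_c\neq 0$ of weight three. We then
impose the {\em whole} subtraction table of $A$ on the new variables. This
forces $c\mapsto z_c$ to be an automorphism, and applying an automorphism to
the constants does not change the number of solutions.

This last step accounts for most of the simplification. In~\cite{BK}, the two
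theorems need separate embeddings of a bipartite constraint satisfaction
problem. The embedding for weight two passes through modular constraints and
discrete logarithms~\cite[Lemmas~11 and~12]{BK}. The embedding for weight three
has six families of variables and six types of inequations over an extension
field~\cite[Lemmas~6, 13, and~14]{BK}. It multiplies the count by an unknown
factor, which is shown to be nonzero using the Sidon sets of Babai and
S\'os~\cite{BS} and is then computed by a second oracle call. Here one embedding
serves both theorems, and the unknown factor gives way to an explicit product.

Several ideas are inherited. From Bj\"orklund and Kaski we take the use of
Theorem~\ref{thm:critical}, the encoding of a pair of values by a difference,
the passage to the multiplicative group, and the use of pairwise distinct
variables that exhaust the domain, so that inequations can force an equation.
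Their Lemma~11 is the closest precursor of our Lemma~\ref{lem:diff}. Kowalik
and Soca{\l}a~\cite{KS} earlier proved lower bounds for colorings with
forbidden differences. Simulating constants by a copy of the underlying
structure is a standard device in algebraic constraint satisfaction;
cf.~Bulatov, Jeavons, and Krokhin~\cite{BJK}. Finally,
Lemma~\ref{lem:clique} is the textbook reduction from satisfiability to
cliques~\cite{FGLSS,Karp}, with grouping in the manner of
Traxler~\cite{Traxler} and of Lokshtanov, Marx, and Saurabh~\cite{LMS}.

\subsection{Organization}

Sections~\ref{sect:eth} and~\ref{sect:clique} contain the standard passage from
\#ETH to clique counting. Section~\ref{sect:diff} gives the common
construction, and Sects.~\ref{sect:two} and~\ref{sect:three} specialize it to
the two groups. We do not revisit the upper bounds of~\cite{BK}.

\section{Lower bounds}

In this section we prove Theorems~\ref{thm:two} and~\ref{thm:three}. Apart from
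Bertrand's postulate, the only result quoted without proof is the usual
consequence of counting sparsification, a tool on which~\cite{BK} also relies.

\subsection{The hypothesis and its sparse form}
\label{sect:eth}

The problem \#3SAT asks for the number of satisfying assignments of a 3-CNF
formula.

\begin{Hyp}[\#ETH; Dell {\em et al.}~\cite{DHMTW}]
For some $c>0$, \#3SAT on $N$ variables cannot be solved deterministically in
time $O(2^{cN})$.
\end{Hyp}

A variable that occurs in no clause only doubles the count, so we assume that
there are none.

\begin{Lem}[Clause form of \#ETH; Dell {\em et al.}~{\cite[Theorem~1.1]{DHMTW}}]
\label{lem:sparse}
If \#ETH holds, then for some $c>0$, \#3SAT on $m$ clauses cannot be solved
deterministically in time $O(2^{cm})$.
\end{Lem}

\subsection{Hardness of counting cliques}
\label{sect:clique}

For $d\geq 2$, an {\em $(n,d)$-graph} is a graph $H$ on a subset of
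$\{1,\ldots,n\}\times\{1,\ldots,d\}$ with no edge inside a row, where
{\em row} $i$ consists of the vertices $(i,a)$. Let $\kappa(H)$ be the number
of $n$-vertex cliques of $H$. Each such clique has one vertex in every row.

\begin{Lem}[Hardness of counting cliques under \#ETH]
\label{lem:clique}
If \#ETH holds, then $\kappa(H)$ cannot be computed deterministically in time
$n^{o(n)}$ for $(n,d)$-graphs $H$ with $d^3\leq n$.
\end{Lem}
\begin{proof}
Take a 3-CNF formula with $m\geq 2^{18}$ clauses, and put
$g=\lfloor(\log_2 m)/18\rfloor$, $n=\lceil m/g\rceil$, and $d=8^g$. Then
$d^3\leq\sqrt m\leq n$. Split the clauses into $n$ blocks of at most $g$
clauses. Let row $i$ of $H$ list the at most $d$ assignments to the variables
of block $i$ that satisfy this block. Join two vertices in different rows if
they agree on their common variables.

The graph is built in polynomial time, and its $n$-vertex cliques correspond
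bijectively to the satisfying assignments of the formula. Since
$n\log n=O(m)$, time $n^{o(n)}$ is time $2^{o(m)}$, which
Lemma~\ref{lem:sparse} excludes.
\end{proof}

\subsection{Difference constraints over an Abelian group}
\label{sect:diff}

The next lemma is the embedding behind both theorems. It selects a vertex from
each row twice, once by a variable $u_i$ and once by a variable $v_i$, so that
$u_i-v_j$ identifies a pair of vertices.

\begin{Lem}[Cliques as difference constraints]
\label{lem:diff}
Given an $(n,d)$-graph $H$ and the table of a finite Abelian group $A$ with
$|A|\geq d^3$, we can construct in polynomial time sets $D_{ij}\subsetneq A$
such that the system
\begin{equation}
\label{eq:diff}
u_i-v_j\in D_{ij}\qquad(0\leq i,j\leq n)
\end{equation}
in the variables $u_0,\ldots,u_n,v_0,\ldots,v_n\in A$ has exactly $\kappa(H)$
solutions for each value of $v_0$.
\end{Lem}
\begin{proof}
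Choose distinct $\alpha_1,\ldots,\alpha_d\in A$. Then choose
$\beta_1,\ldots,\beta_d\in A$ in turn, with $\beta_b$ different from the fewer
than $d^3$ elements $\beta_{b'}+\alpha_a-\alpha_{a'}$ with $b'<b$. This makes
the $d^2$ differences $\alpha_a-\beta_b$ distinct.

Add to $H$ a row $0$ with a single vertex $(0,1)$, adjacent to all other
vertices. Write $(i,a)\sim(j,b)$ if $(i,a)$ and $(j,b)$ are equal or adjacent
vertices, and set
\[
D_{ij}=\{\alpha_a-\beta_b:(i,a)\sim(j,b)\}\,.
\]
These sets have at most $d^2<|A|$ elements.

Adding the same element to all variables preserves~\eqref{eq:diff}, so it
suffices to count the solutions with $v_0=\beta_1$. The constraints with $j=0$
say that $u_i=\alpha_{a_i}$ for some vertex $(i,a_i)$. In particular
$u_0=\alpha_1$, so the constraints with $i=0$ say that $v_j=\beta_{b_j}$ for
some vertex $(j,b_j)$. As the differences are distinct, these vertices are
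unique, and~\eqref{eq:diff} is equivalent to
\[
(i,a_i)\sim(j,b_j)\qquad(0\leq i,j\leq n)\,.
\]
For $i=j$ this means $a_i=b_i$, because a row contains no edge. The conditions
for $i\neq j$ then say exactly that $(1,a_1),\ldots,(n,a_n)$ form a clique.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two} and Corollary~\ref{cor:clique}}
\label{sect:two}

Let $H$ be an $(n,d)$-graph. By Bertrand's postulate there is a prime $q$ with
$d^3<q\leq 2d^3$, which we find by trial division. Apply Lemma~\ref{lem:diff}
to the multiplicative group $A=\F_q^\times$, where~\eqref{eq:diff} reads
$u_i/v_j\in D_{ij}$. Let $M$ be the matrix over $\F_q$ of the inequations
\[
u_i\neq 0\,,\qquad v_j\neq 0\,,\qquad u_i-cv_j\neq 0
\qquad(0\leq i,j\leq n,\ c\in A\setminus D_{ij})\,.
\]
It has $k=2n+2$ rows and at most $k^2q$ columns, each of weight at most two.
It contains an identity matrix, so its rank is $k$. Its solutions in $\F_q^k$
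are exactly those of~\eqref{eq:diff}. Theorem~\ref{thm:critical} with $W=\F_q$
therefore gives
\[
(-1)^k\,T_M(1-q,0)=(q-1)\,\kappa(H)\,.
\]
Thus, for $d\leq n$, computing $T_M$ in time $k^{o(k)}$ yields $\kappa(H)$ in
time $n^{o(n)}$.

If $d^3\leq n$, then $q\leq k$, and Theorem~\ref{thm:two} follows from
Lemma~\ref{lem:clique}. If $d=n$, then $q\leq k^3$, and
Corollary~\ref{cor:clique} follows, since the edges inside rows can be deleted
from any instance of that clique problem.\qed

\subsection{Proof of Theorem~\ref{thm:three}}
\label{sect:three}

Let $p$ be the characteristic of $\F$. A matrix over $\F_p$ has the same rank
function over $\F$, so it suffices to construct one over $\F_p$. Let $H$ be an
$(n,d)$-graph with $d^3\leq n$, and let $Q=p^t$ be the least power of $p$ with
$Q\geq d^3$. Then $Q<pn$. Apply Lemma~\ref{lem:diff} to the additive group
$A=\F_p^t$. Introduce a variable $z_c$ for each $c\in A$, and let $M$ be the
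matrix over $\F_p$ of the inequations
\begin{align}
z_a-z_b&\neq 0 &&(a,b\in A,\ a\neq b)\,,\label{eq:distinct}\\
z_a-z_b-z_c&\neq 0 &&(a,b,c\in A,\ a-b\neq c)\,,\label{eq:table}\\
u_i-v_j-z_c&\neq 0 &&(0\leq i,j\leq n,\ c\in A\setminus D_{ij})\,,
\label{eq:instance}
\end{align}
together with $v_0\neq 0$, which is there only to make the rank full. The
matrix has $k=2n+2+Q=O(n)$ rows and at most $Q^2+Q^3+(n+1)^2Q+1\leq k^3$
columns, each of weight at most three.

To check that the rank is $k$, suppose that all the left-hand sides vanish at
a point of $\F_p^k$. The $z_c$ are then equal by~\eqref{eq:distinct}, and hence
zero by~\eqref{eq:table}. Since $D_{ij}\neq A$, \eqref{eq:instance} gives
$u_i=v_j$ for all $i,j$. Their common value is $v_0=0$, so the point is zero.

Now we count the solutions in $A^k$. The inequations~\eqref{eq:distinct} say
that $z\colon c\mapsto z_c$ is a permutation of $A$. Each difference $z_a-z_b$
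is then equal to some $z_c$, and~\eqref{eq:table} leaves only $c=a-b$. Thus
\eqref{eq:distinct} and~\eqref{eq:table} hold exactly when $z$ is an
automorphism of $A$, that is, an invertible $\F_p$-linear map. There are
$\prod_{s=0}^{t-1}(Q-p^s)$ such maps. For each of them, the remaining
inequations say that
\[
z^{-1}(u_i)-z^{-1}(v_j)\in D_{ij}\quad(0\leq i,j\leq n)
\qquad\text{and}\qquad z^{-1}(v_0)\neq 0\,.
\]
By Lemma~\ref{lem:diff}, this system has $(Q-1)\kappa(H)$ solutions.
Theorem~\ref{thm:critical} with $W=A$ now gives
\[
(-1)^k\,T_M(1-Q,0)=(Q-1)\,\kappa(H)\prod_{s=0}^{t-1}(Q-p^s)\,.
\]
The matrix is built in polynomial time and $k=O(n)$. Hence computing $T_M$ in
time $k^{o(k)}$ yields $\kappa(H)$ in time $n^{o(n)}$, and
Theorem~\ref{thm:three} follows from Lemma~\ref{lem:clique}.\qed

\end{document}
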